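\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\lmin}{\lambda_{\min}}

\title{Lower Bounds for E-Design and Restricted Invertibility\\ Matching the Interlacing Polynomials Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For E-design with budget $k=d$, interlacing polynomials give a $d^2$-approximation, while the known integrality gap is $d$. We prove that the exponent $2$ is optimal for two broad classes of algorithms, even when they are compared with the best integral design. Greedy algorithms, and exchange algorithms with $\poly(d)$ rounds that never reuse a discarded vector, have approximation ratio $\Omega(d^2/\log^2 d)$. Algorithms based on polynomials of degree $d^{o(1)}$ have approximation ratio at least $d^{2-o(1)}$. When $\log d\ll |k-d|\ll d$, the interlacing bounds for E-design and for restricted invertibility are optimal for the first class, including the leading constant. All the results follow from one upper bound on the least singular value of adaptively selected Gaussian vectors. The integrality gap itself remains open.
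\end{abstract}

\section{Introduction}

E-design is the problem of choosing experiments so that a linear model can be estimated accurately in every direction. The input consists of vectors $v_1,\ldots,v_m\in\R^d$ and a budget $k\ge d$. A design is a selection $S$ of $k$ input vectors, and its value, to be maximized, is $\lmin(\sum_{i\in S}v_iv_i^\top)$. For $k<d$ one maximizes the least singular value of the selected vectors, which is the restricted invertibility problem. The case $k=d$ between the two asks for a well-conditioned square submatrix, a basic task in numerical linear algebra.

The standard convex relaxation of E-design is
\begin{equation}\label{eq:CP}
\max\Big\{\lmin(X)\ :\ X=\sum_{i=1}^m x_i v_iv_i^\top,\quad \sum_{i=1}^m x_i\le k,\quad x\ge 0\Big\}.
\end{equation}
The approximation ratio of an algorithm is the value of the best design divided by the value of the design that it returns.

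\subsection{Previous Work}

Allen-Zhu, Li, Singh, and Wang~\cite{AZLSW21} rounded \eqref{eq:CP} within a factor $1+\eps$ when $k\gtrsim d/\eps^2$. Nikolov, Singh, and Tantipongpipat~\cite{NST22} showed that the relaxation requires this budget. Lau, Wang, and Zhou~\cite{LWZ25} used interlacing polynomials to obtain the ratio
\begin{equation}\label{eq:LWZ}
\Big(1-\sqrt{(d-1)/k}\Big)^{-2}
\end{equation}
for every $k\ge d$. When $k-d=o(d)$, this is $(4+o(1))\,d^2/(k-d+1)^2$. At $k=d$ it is of order $d^2$, against an integrality gap of $d$. They asked to close this gap, partly in the hope of improving the restricted invertibility bounds of~\cite{SS12,MSS22}.

The same gap is an old one in numerical linear algebra. If $\sum_i v_iv_i^\top=I$, then the $d$ vectors of maximum volume have value at least $1/(d(m-d)+1)$. Goreinov, Tyrtyshnikov, and Zamarashkin~\cite{GTZ97} conjectured that some $d$ vectors have value at least $1/m$. This was recently proved for $d=2$~\cite{SP26} (see also~\cite{Sun26}), and it is open in general.

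E-design is NP-hard~\cite{CM09}, and it is hard to approximate under partition constraints~\cite{BX26}. However, there is an obstacle to settling the $d$ versus $d^2$ question by a gap reduction. By duplicating vectors, the conjecture of~\cite{GTZ97} implies that \eqref{eq:CP} estimates the optimum within a factor $d$ when $k=d$. Unless $\mathrm P=\mathrm{NP}$, a reduction with a larger gap would therefore refute the conjecture. We know of no earlier lower bound polynomially larger than $d$ for a general class of algorithms.

\subsection{Our Results}

We study the difficulty of \emph{finding} a good design on instances that have one. The first class of algorithms is a version of the priority algorithms of Borodin, Nielsen, and Rackoff~\cite{BNR03} in which accepted vectors may later be removed.

\begin{framed}
\noindent\textbf{Exchange Algorithm with $T$ Rounds}

\smallskip
\noindent Each input vector carries an independent uniform tag in $[0,1]$. The working set is initially empty. Repeat the following $T$ times, where $k\le T\le m$.
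\begin{enumerate}
\item Choose any measurable score function on (vector, tag) pairs. It may depend on everything retrieved so far and on a random seed.
\item Among the input vectors not yet retrieved, retrieve the one of highest score, breaking ties by tags. Add it to the working set.
\item Permanently discard any vectors of the working set, leaving at most $k$.
\end{enumerate}
Return the final working set, which must have size $k$.
\end{framed}

There is no limit on computation or memory, and the tags allow randomized selection rules. Greedy algorithms, such as column-pivoted QR, are the case $T=k$. Local search by swaps is included as long as it does not take back a removed vector.

\begin{theorem}\label{t:exchange}
For every $\eps\in(0,1)$ there is a constant $C$ with the following property. Let $C\le d\le k\le T$ and $k-d+\log T\le d/C$. There is a distribution over instances with $(Td+1)k$ vectors on which both the best design and the relaxation \eqref{eq:CP} have value $k$, but every exchange algorithm with $T$ rounds returns, with probability at least $1-\eps$, a design of value at most
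\[
\frac{\big((1+\eps)(k-d)+C\log T\big)^2}{4d}.
\]
\end{theorem}

For $T=\poly(d)$ and $k=d$, the approximation ratio is thus $\Omega(d^2/\log^2d)$. For $\log d\ll k-d\ll d$, it is at least $1-o(1)$ times \eqref{eq:LWZ}.

The optimal matrix in \eqref{eq:CP} is always $X=kI$ on these instances, so the scores may also depend on $X$. The algorithm of~\cite{LWZ25} scores a candidate by the least root of a polynomial that depends only on $X$, the earlier choices, and the candidate. When it takes the best unused candidate, it is a greedy algorithm in our sense. So its analysis is tight up to $O(\log^2 d)$, and no other score function can avoid this loss.

An exchange algorithm does not compare unretrieved vectors with each other. Our second class can, since it computes global statistics of the input. Low-degree polynomials are a standard proxy for efficient algorithms on random inputs~\cite{GJW20}. Let $A\in\R^{d\times m}$ be the random input matrix, with columns $v_i$.

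\begin{definition}\label{d:poly}
Let $D,B\ge1$. A \emph{$(D,B)$-polynomial algorithm} evaluates a vector-valued polynomial $f(A)$ of degree at most $D$ with $\E\|f(A)\|^2\le Bk$. It adds an independent standard Gaussian vector $Z$, and applies an arbitrary measurable map to $f(A)+Z$ to obtain a $k$-subset of $[m]$.
\end{definition}

This includes rounding with a margin. Suppose that $p$ is a polynomial with values in $\R^m$ and $\E\|p\|^2=O(k)$, and that $p_i\ge 2/3$ on a set $S$ and $p_i\le1/3$ elsewhere. Let $f$ be $p$ times a large multiple of $\sqrt{\log m}$. Then the $k$ largest entries of $f+Z$ form $S$ with high probability, and $B=O(\log m)$.

\begin{theorem}\label{t:poly}
For every $\eps\in(0,1)$ there is a constant $C$ with the following property. Let $k=d\ge C$ and $1\le D,B\le d^{1/40}$. There is a distribution over instances with $d^3$ vectors such that, for every $(D,B)$-polynomial algorithm, with probability at least $1-\eps$:
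\begin{itemize}
\item the best design has value at least $d/(CD^6)$;
\item the returned design has value at most $C(DB)^2/d$, and so does every design obtained from it by replacing at most $DB$ vectors.
\end{itemize}
\end{theorem}

In particular, if $D,B\le d^{\delta}$ with $\delta\le 1/40$, the approximation ratio is $\Omega(d^{2-10\delta})$.

Both theorems rest on a bound for Gaussian inputs, which holds on both sides of $k=d$. We write $A_S$ for the submatrix with columns in $S$.

\begin{theorem}\label{t:gaussian}
For every $\eps\in(0,1)$ there is a constant $C$ with the following property. Let $A\in\R^{d\times m}$ have independent standard Gaussian entries. Let $S$ be the output of an exchange algorithm with any number of rounds, and put $\kappa=\log m$. Alternatively, let $S$ be the output of a $(D,B)$-polynomial algorithm, and put $\kappa=DB$. If $d\ge C$ and $|k-d|+\kappa\le d/C$, then with probability at least $1-\eps$,
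\[
\smin(A_S)\le\frac{(1+\eps)|k-d|+C\kappa}{2\sqrt d}.
\]
\end{theorem}

For $k<d\ll m$, the restricted invertibility theorem~\cite{SS12,MSS22} gives $\smin(A_S)\ge(1-o(1))(\sqrt d-\sqrt k)$ on this input. By Theorem~\ref{t:gaussian}, neither class improves on it by any factor $1+\Omega(1)$ when $\kappa\ll d-k\ll d$. Appendix~\ref{a:tight} shows that the term $\log m$ has the right order for exchange algorithms.

These lower bounds are unconditional, but they concern the two stated classes. They do not determine the integrality gap of \eqref{eq:CP}, and they do not apply to every polynomial time algorithm.

\subsection{Technical Overview}

A first attempt is a union bound over all designs. Take $k=d$. A square Gaussian matrix typically has least singular value about $1/\sqrt d$, and it reaches $N/\sqrt d$ with probability $e^{-\Theta(N^2)}$. There are at least $e^{\Omega(d)}$ designs, so the union bound only excludes $N\gtrsim\sqrt d$. This gives a ratio of at most about $d$.

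To go further, we consider where an algorithm spends its freedom of choice. The law of the selected vectors always has relative entropy at most $k\log m$ with respect to independent Gaussians, which is $\log m$ per vector on average. We say that the output has \emph{information rate} $\kappa$ if, in some order, its last $t$ vectors account for at most $\kappa t$ of this total, for every $t$. Exchange algorithms have rate $O(\log m)$ in the order of retrieval, and polynomial algorithms have rate $DB$ in a random order. Bounding selection bias by information is an idea from adaptive data analysis~\cite{RZ16,RRTWX16}.

The main step is to show that rate $\kappa$ forces $N=O(\kappa)$. The proof has two parts.
\begin{itemize}
\item First, we follow a regularized inverse trace until only $t$ dimensions are left unspanned, where $t$ is a large multiple of $|k-d|+\kappa$. This is a barrier potential as in~\cite{BSS12,SS12}, and such potentials were applied to random vectors in~\cite{SV13}. Those works keep the potential small. We prove that the algorithm cannot keep it much below $d/t$, its value for a random selection.
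\item Second, we project the remaining vectors onto these $t$ dimensions, as in the study of the least singular value by Tao and Vu~\cite{TV10}. The projected matrix has about $t^2$ entries but only $O(\kappa t)$ relative entropy, so it still has many small singular values. The first part says that its near-kernel vectors extend to near-kernel vectors of the whole design that are longer by a factor $\sqrt{d/t}$.
\end{itemize}

Finally, we hide a good design among the Gaussian vectors. For exchange algorithms a randomly rotated tight frame suffices. For polynomial algorithms we use moment matching, in the spirit of~\cite{DKS17}: we move the eigenvalues of a Wishart matrix away from zero while keeping their first $D$ power sums fixed.

\subsection{Notations}

For a $d\times k$ matrix, $\smin$ is its $\min\{d,k\}$-th largest singular value. Thus, for $k\ge d$, the value of a design is $\smin(A_S)^2$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $U^+$ for the pseudoinverse. The standard Gaussian measure on $\R^d$ is $\gamma$, and a Gaussian matrix has independent $N(0,1)$ entries. Relative entropy is denoted by $\KL$, logarithms are natural, and $x_+=\max\{x,0\}$.

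\section{The Information Rate}\label{s:rate}

\begin{definition}\label{d:rate}
For a random sequence $u_1,\ldots,u_k\in\R^d$, let
\[
h_j=\E\,\KL\big(\Law(u_j\mid u_1,\ldots,u_{j-1})\,\big\|\,\gamma\big).
\]
The sequence has \emph{information rate} $\kappa$ if $\sum_{j>k-t}h_j\le\kappa t$ for every $t\in[k]$.
\end{definition}

By the chain rule, every probability measure $\nu$ on $(\R^d)^{k-t}$ satisfies
\begin{equation}\label{eq:chain}
\sum_{j>k-t}h_j\le\KL\big(\Law(u_1,\ldots,u_k)\,\big\|\,\nu\otimes\gamma^{\otimes t}\big).
\end{equation}
A sequence of finite rate has a density, so any $\min\{d,k\}$ of its vectors are almost surely linearly independent.

Talagrand's transportation inequality~\cite{Tal96} states that a random vector $u$ with law $\mu$ can be coupled with $g\sim\gamma$ so that $\E\|u-g\|^2\le2\KL(\mu\,\|\,\gamma)$. We apply it one vector at a time.

\begin{lemma}\label{l:coupling}
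A sequence of rate $\kappa$ can be realized as $u_j=g_j+e_j$, where $g_j\sim\gamma$ is independent of $(u_i,g_i)_{i<j}$, and
\begin{equation}\label{eq:tail}
\sum_{j>k-t}\E\|e_j\|^2\le2\kappa t\qquad\text{for every integer }t\ge1.
\end{equation}
Moreover, if $H$ is a function of $u_1,\ldots,u_{j-1}$ with $0\preceq H\preceq I$ and $\tr H\le\tau$ for a constant $\tau$, then
\begin{equation}\label{eq:quad}
\E\,|u_j^\top Hu_j-\tr H|\le4\sqrt{\tau w}+w,\qquad\text{where } w=1+\E\|e_j\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Given $(u_i,g_i)_{i<j}$, draw $(u_j,g_j)$ from an optimal coupling of $\Law(u_j\mid u_1,\ldots,u_{j-1})$ and $\gamma$. Then $\E\|e_j\|^2\le2h_j$, which gives \eqref{eq:tail}. Next,
\[
|u_j^\top Hu_j-\tr H|\le|g_j^\top Hg_j-\tr H|+2\|Hg_j\|\,\|e_j\|+\|e_j\|^2 .
\]
The vector $g_j$ is independent of $H$, and $\tr H^2\le\tau$. By the Cauchy--Schwarz inequality, the three terms have expectations at most $\sqrt{2\tau}$, $2\sqrt{\tau w}$, and $w$.
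\end{proof}

In this coupling, $g_{j+1},\ldots,g_k$ are independent of each other and of $u_1,\ldots,u_j$. We also need two standard facts about Gaussian matrices.

\begin{lemma}[\cite{MP67}]\label{l:MP}
For every $\delta\in(0,1/10)$ there is $\beta\in(0,\delta)$ with the following property. With probability tending to $1$ as $t\to\infty$, uniformly over $|q-t|\le\delta t$, at least $\beta t$ of the $\min\{t,q\}$ singular values of a $t\times q$ Gaussian matrix are at most $(1+\delta)\frac\delta2\sqrt t$.
\end{lemma}

Indeed, if $q/t\to y$, the empirical law of the singular values divided by $\sqrt t$ converges to a Marchenko--Pastur law. Its lower edge is $|1-\sqrt y|\le\delta/(2-\delta)<(1+\delta)\delta/2$. The limiting mass below the threshold is positive and continuous in $y$, so it is bounded below on $[1-\delta,1+\delta]$.

\begin{lemma}[\cite{Gor85}]\label{l:gordon}
Let $Q$ be a fixed $d\times d$ matrix, let $G$ be a $d\times q$ Gaussian matrix, and let $Y\subseteq\R^q$ be a fixed subspace. For $x\ge0$, with probability at least $1-e^{-x^2/2}$, every unit vector $y\in Y$ satisfies
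\[
\|QGy\|\ge\|Q\|_F-\big(\sqrt{\dim Y}+1+x\big)\|Q\| .
\]
\end{lemma}

This is Gordon's bound $\E\min_y\|QGy\|\ge\E\|Qg\|-\sqrt{\dim Y}\,\|Q\|$, where $g\sim\gamma$, combined with $\E\|Qg\|\ge\|Q\|_F-\|Q\|$ and Gaussian concentration.

\section{The Least Singular Value at a Given Rate}\label{s:main}

This section proves the bound that underlies all our results.

\begin{theorem}\label{t:main}
For every $\eps\in(0,1)$ there is a constant $C$ with the following property. Let the columns of a random $d\times k$ matrix $U$ have information rate $\kappa\ge1$. Put $s=|k-d|$, and suppose that $s+\kappa\le d/C$. Then with probability at least $1-\eps$, every matrix $U'$ that differs from $U$ in at most $\kappa$ columns satisfies
\[
\smin(U')\le\frac{(1+\eps)s+C\kappa}{2\sqrt d}.
\]
\end{theorem}

We use the coupling of Lemma~\ref{l:coupling} throughout. Let $U_j$ consist of the first $j$ columns of $U$, and define the potential
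\[
\Phi_j(\eta)=1+\tr\big(U_j^\top U_j+\eta I_j\big)^{-1},\qquad \Phi_0(\eta)=1 .
\]

\subsection{Analysis of the First $d-t$ Vectors}

\begin{lemma}\label{l:potential}
Let $0<\rho\le1$, and let $t$ be an integer with $\max\{s,\kappa/\rho\}\le t\le d$. Then
\[
\E\Big(1-\frac td\,\Phi_{d-t}\Big(\frac{\rho t^2}{d}\Big)\Big)_+\le2\rho+O\Big(\sqrt{\frac{\kappa}{\rho t}}\Big),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
We index time by the number $n$ of unspanned dimensions, which decreases from $d$ to $t$. Put
\[
r_n=\rho\sqrt{tn},\qquad \eta_n=\frac{n\,r_n}{d},\qquad \zeta_n=\frac nd\,\Phi_{d-n}(\eta_n).
\]
Then $\zeta_d=1$, and we need to bound $\E(1-\zeta_t)_+$.

\emph{One step.} Fix $t<n\le d$, and write $j=d-n$, $u=u_{j+1}$, $r=r_{n-1}$, and $\eta=\eta_{n-1}$. Note that $r\le n$. We first lower the regularization from $\eta_n$ to $\eta$ and then add $u$. The three scaled values of the potential are
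\[
p_-=\eta\,\Phi_j(\eta_n),\qquad p=\eta\,\Phi_j(\eta),\qquad p_+=\eta\,\Phi_{j+1}(\eta).
\]
In these terms, $\zeta_n=\frac n{n-1}\cdot\frac{p_-}r$ and $\zeta_{n-1}=\frac{p_+}r$.

Let $\lambda_1,\ldots,\lambda_j$ be the eigenvalues of $U_j^\top U_j$, and put $x_l=\eta/(\lambda_l+\eta)$, so that $p=\eta+\sum_lx_l$. Since $\eta/\eta_n=(1-1/n)^{3/2}\le1-1/n$,
\begin{equation}\label{eq:shift}
p-p_-=\Big(1-\frac\eta{\eta_n}\Big)\sum_l x_l\cdot\frac{\eta_n}{\lambda_l+\eta_n}\ \ge\ \frac1n\sum_lx_l^2 .
\end{equation}
The matrix $R=\eta(U_jU_j^\top+\eta I_d)^{-1}$ has eigenvalues $x_1,\ldots,x_j$ together with $n$ ones. Hence $p=\eta+\tr R-n$. The same formula holds for $p_+$, with $U_{j+1}$ and $n-1$ in place of $U_j$ and $n$. By the Sherman--Morrison formula,
\begin{equation}\label{eq:add}
p_+-p=1-\frac{u^\top R^2u}{\eta+u^\top Ru}=\frac{\eta+u^\top(R-R^2)u}{\eta+u^\top Ru}\ \ge\ 0 .
\end{equation}
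Define
\[
a=\eta+u^\top(R-R^2)u+\sum_lx_l^2,\qquad b=\eta+u^\top Ru .
\]
Adding \eqref{eq:shift} and \eqref{eq:add} gives $p_+-p_-\ge a/\max\{n,b\}$. The quantities $a$ and $b$ are centered at $p$ and $n+p$, in the sense that
\begin{equation}\label{eq:centered}
a-p=u^\top(R-R^2)u-\tr(R-R^2),\qquad b-n-p=u^\top Ru-\tr R .
\end{equation}

Let $L_n=(1-\zeta_{n-1})_+-(1-\zeta_n)_+$ be the loss in this step. If $p\ge r$, then $\zeta_{n-1}\ge1$ and $L_n\le0$. If $p<r$, then using $p_-\le p$,
\begin{align*}
r(\zeta_n-\zeta_{n-1})&\le\frac p{n-1}-\frac a{\max\{n,b\}}\\
&=\frac p{n(n-1)}+p\Big(\frac1n-\frac1{\max\{n,b\}}\Big)+\frac{p-a}{\max\{n,b\}}\\
&\le\frac{2r}{n^2}+\frac{r\,(b-n)_+}{n^2}+\frac{|a-p|}n .
\end{align*}
Since $L_n\le(\zeta_n-\zeta_{n-1})_+$, in both cases
\[
L_n\le\mathbf 1_{\{p<r\}}\Big(\frac{2+r+|b-n-p|}{n^2}+\frac{|a-p|}{rn}\Big).
\]
The event $p<r$ is determined by $u_1,\ldots,u_j$. On this event, $\tr(R-R^2)\le r$ and $\tr R\le2n$. We apply \eqref{eq:quad} to the two matrices in \eqref{eq:centered}, each multiplied by $\mathbf 1_{\{p<r\}}$. With $w_n=1+\E\|e_{d-n+1}\|^2$, we obtain
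\begin{align}
\E L_n&\le\frac{2+r+6\sqrt{nw_n}+w_n}{n^2}+\frac{4\sqrt{rw_n}+w_n}{rn}\notag\\
&\le\frac{r_{n-1}}{n^2}+\frac1n\Big(10\sqrt{\frac{w_n}{r_{n-1}}}+\frac{4w_n}{r_{n-1}}\Big).\label{eq:loss}
\end{align}

\emph{Summing the losses.} We have $(1-\zeta_t)_+=\sum_{n=t+1}^dL_n$. The first term of \eqref{eq:loss} sums to at most $\rho\sqrt t\sum_{n>t}n^{-3/2}\le2\rho$.

For the second term, consider the $n\le d$ in a block $2^it<n\le2^{i+1}t$, where $i\ge0$. In this block $r_{n-1}\ge2^{i/2}\rho t$ and $\sum1/n\le1$. The corresponding vectors are among the last $2^{i+1}t+s$ columns of $U$. By \eqref{eq:tail} and $s\le t$,
\[
\sum_n\frac{w_n}n\le\frac{2^it+2\kappa(2^{i+1}t+s)}{2^it}\le7\kappa .
\]
The Cauchy--Schwarz inequality then gives $\sum_n\sqrt{w_n}/n\le\sqrt{7\kappa}$. So the block contributes at most $10\sqrt{\xi_i}+4\xi_i$, where $\xi_i=7\cdot2^{-i/2}\kappa/(\rho t)$. These bounds decrease geometrically in $i$. As $\kappa\le\rho t$, their sum is $O(\sqrt{\kappa/(\rho t)})$.
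\end{proof}

\subsection{Analysis of the Remaining Vectors}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Set
\[
\alpha=\eps/10,\qquad\rho=\alpha^2/4,\qquad\delta=\rho\alpha^2/9,
\]
and take $\beta$ from Lemma~\ref{l:MP}. Let $C_0$ be sufficiently large in terms of these constants, and put
\[
t=\lceil(s+C_0\kappa)/\delta\rceil,\qquad q=k-d+t,\qquad \ell=\lceil\beta t\rceil,\qquad\eta=\rho t^2/d .
\]
Then $|q-t|=s\le\delta t$ and $t\ge C_0\kappa$. Taking $C$ large in terms of $C_0$ and $\delta$ ensures that $t\le d$.

Write $U=[V\ \ W]$, where $V=U_{d-t}$ and $W$ has $q$ columns. By Lemma~\ref{l:coupling}, $W=G+\Delta$, where $G$ is a Gaussian matrix independent of $V$, and $\E\|\Delta\|_F^2\le2\kappa q\le4\kappa t$.

Let $P$ be a $t\times d$ matrix whose rows are an orthonormal basis of $\ker V^\top$, chosen as a function of $V$. Let $\lambda_l$ and $a_l$ be the nonzero eigenvalues and the corresponding unit eigenvectors of $VV^\top$, and put $Q=\sum_l(\lambda_l+\eta)^{-1/2}a_la_l^\top$. Then
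\begin{equation}\label{eq:Q}
QP^\top=0,\qquad1+\|Q\|_F^2=\Phi_{d-t}(\eta),\qquad\|Q\|\le\frac1{\sqrt{\rho t}}\sqrt{\frac dt}.
\end{equation}
Extend each $y\in\R^q$ to the vector $z(y)=(-V^+Wy,\ y)\in\R^k$. This map is linear and injective, and
\begin{equation}\label{eq:extend}
\|Uz(y)\|=\|PWy\|,\qquad\|z(y)\|^2\ge\|y\|^2+\|QWy\|^2 .
\end{equation}

For $C_0$ large, each of the following four steps fails with probability at most $\alpha$.
\begin{enumerate}
\item We have $\Phi_{d-t}(\eta)\ge(1-\alpha)d/t$. This follows from Markov's inequality, because the bound in Lemma~\ref{l:potential} is at most $\alpha^2$.

\item There is a subspace $Y\subseteq\R^q$ of dimension $(k-d)_++\ell$, determined by $PG$, whose unit vectors satisfy
\[
\|PGy\|\le(1+\alpha)\tfrac\delta2\sqrt t .
\]
Indeed, $PG$ is a $t\times q$ Gaussian matrix. Take its kernel, which has dimension $(k-d)_+$, together with $\ell$ right singular vectors given by Lemma~\ref{l:MP}.

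\item Every unit vector $y\in Y$ satisfies
\[
\|QGy\|\ge\|Q\|_F-3\sqrt{\delta t}\,\|Q\|\ge\|Q\|_F-\alpha\sqrt{d/t}.
\]
Given $V$, the matrices $PG$ and $QG$ are independent by \eqref{eq:Q}. So Lemma~\ref{l:gordon} applies, with $\dim Y\le3\delta t$ and $x=\sqrt{\delta t}$.

\item We have $\|\Delta\|_F^2\le4\kappa t/\alpha$, by Markov's inequality.
\end{enumerate}
Suppose that all four steps succeed. Let $Y'$ consist of the vectors in $Y$ that are orthogonal to the top $\lfloor\ell/2\rfloor$ right singular vectors of $\Delta$. For $C_0$ large,
\[
\dim Y'\ge(k-d)_++\ell/2\ge(k-d)_++\kappa+1,
\]
and every unit vector $y\in Y'$ satisfies
\[
\|\Delta y\|^2\le\frac{2\|\Delta\|_F^2}{\ell}\le\frac{8\kappa}{\alpha\beta}\le\Big(\frac{\alpha\delta}2\Big)^2t .
\]
Hence $\|PWy\|\le(1+2\alpha)\frac\delta2\sqrt t$. Also $\|Q\Delta y\|\le\alpha\sqrt{d/t}$, by \eqref{eq:Q} and $\delta\le\sqrt\rho$. It follows that $\|QWy\|\ge\|Q\|_F-2\alpha\sqrt{d/t}$. The function $x\mapsto\sqrt{1+x^2}$ is increasing and $1$-Lipschitz on $[0,\infty)$, so \eqref{eq:extend} gives
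\[
\|z(y)\|\ge\sqrt{\Phi_{d-t}(\eta)}-2\alpha\sqrt{d/t}\ge(1-3\alpha)\sqrt{d/t}.
\]
Therefore every nonzero $z$ in the subspace $z(Y')$ satisfies
\[
\frac{\|Uz\|}{\|z\|}\le\frac{1+2\alpha}{1-3\alpha}\cdot\frac{\delta t}{2\sqrt d}\le\frac{(1+\eps)(s+C_0\kappa+1)}{2\sqrt d}.
\]

Now let $U'$ differ from $U$ in at most $\kappa$ columns. The vectors of $z(Y')$ that vanish on these coordinates form a subspace of dimension at least $(k-d)_++1$, on which $U'z=Uz$. The number $\smin(U')^2$ is the $((k-d)_++1)$-th smallest eigenvalue of $U'^\top U'$, so the Courant--Fischer theorem completes the proof.
\end{proof}

\section{Lower Bounds for Exchange and Polynomial Algorithms}\label{s:algorithms}

For each class we first bound the information rate on Gaussian inputs, which proves its half of Theorem~\ref{t:gaussian}. We then plant a good design and show that the output is unlikely to change.

\subsection{Analysis for Exchange Algorithms}

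\begin{lemma}\label{l:rate-exchange}
Run an exchange algorithm on $m$ independent standard Gaussian vectors, and list its output in the order of retrieval. With probability at least $1-1/m$, this list agrees with a random sequence of information rate $5\log m$.
\end{lemma}

\begin{proof}
Call a (vector, tag) pair an item, and let $\mu$ be its law. Let $\Omega_j$ be the set of possible items that rank below the retrieved item in each of the first $j$ rounds. By induction on $j$, given the seed and the first $j$ rounds, the $m-j$ remaining items are independent with law $\mu$ conditioned on $\Omega_j$. This has two consequences.

First, the next retrieved vector has conditional density at most $m/\mu(\Omega_j)$ with respect to $\gamma$.

Second, $\mu(\Omega_{j+1})/\mu(\Omega_j)$ is conditionally distributed as the maximum of $m-j$ independent uniform variables on $[0,1]$. So $\mu(\Omega_1)\ge\mu(\Omega_2)\ge\cdots$ are distributed as the decreasing order statistics of $m$ such variables. They are all at least $m^{-2}$ with probability at least $1-1/m$.

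If some $\mu(\Omega_j)$ falls below $m^{-2}$, we modify the process by giving the algorithm fresh independent items from then on. In the modified process, every retrieved vector has conditional density at most $m^3$ given the past. Let $u_1,\ldots,u_k$ be its output, and fix $t\in[k]$.

Let $\tau_1<\cdots<\tau_t$ be the rounds in which the last $t$ output vectors were retrieved. Discarded vectors never return, so $u_1,\ldots,u_{k-t}$ all belong to the working set just before round $\tau_1$. List that working set in the order of retrieval, padded with zero vectors to length $k$. Let $J\subseteq[k]$ be the positions of $u_1,\ldots,u_{k-t}$ in the list. The pattern $\pi=(\tau_1,\ldots,\tau_t,J)$ has at most $T^t\binom kt\le m^{2t}$ possible values.

For a fixed value of $\pi$, let $\nu_\pi$ be the unconditional law of the vectors in positions $J$ just before round $\tau_1$. Given the history up to that time, the vectors retrieved in rounds $\tau_1,\ldots,\tau_t$ have joint density at most $m^{3t}$ with respect to $\gamma^{\otimes t}$. A union bound over $\pi$ gives the inequality of measures
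\[
\Law(u_1,\ldots,u_k)\le\sum_\pi m^{3t}\,\nu_\pi\otimes\gamma^{\otimes t}\le m^{5t}\,\nu\otimes\gamma^{\otimes t},
\]
where $\nu$ is the average of the $\nu_\pi$. By \eqref{eq:chain}, $\sum_{j>k-t}h_j\le5t\log m$.
\end{proof}

Lemma~\ref{l:rate-exchange} and Theorem~\ref{t:main} prove Theorem~\ref{t:gaussian} for exchange algorithms.

\begin{proof}[Proof of Theorem~\ref{t:exchange}]
Let $n=Tkd$. Take independent standard Gaussian vectors $g_1,\ldots,g_n$, and call $v_i=\sqrt d\,g_i/\|g_i\|$ the generic vectors.

By the Schur--Horn theorem, there is a $k\times k$ orthogonal projection of rank $d$ with constant diagonal. Equivalently, there are $k$ vectors of length $\sqrt d$ in $\R^d$ whose outer products sum to $kI$. Apply an independent uniformly random orthogonal transformation to them, and call the results the planted vectors. The instance consists of the generic and the planted vectors.

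The planted design has value $k$. Every feasible $X$ in \eqref{eq:CP} has trace at most $kd$. So the relaxation also has value $k$, and its only optimal matrix is $kI$.

Run the same procedure on the generic vectors alone, with the same seed and tags. The run on the full instance can differ only if some planted vector outranks the retrieved generic vector in some round. In that case, the run on the generic vectors together with this one planted vector retrieves it. These $n+1$ items are independent and identically distributed, so this has probability $T/(n+1)$. By a union bound over the planted vectors, the two runs agree with probability at least $1-kT/n=1-1/d$.

The run on the generic vectors is an exchange algorithm on $g_1,\ldots,g_n$, and $\log n\le3\log T\le3d/C$. For $C$ large, Gaussian concentration shows that $\|g_i\|\ge(1-\eps/10)\sqrt d$ for all $i$, with probability at least $1-\eps/10$. On this event,
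\[
\sum_{i\in S}v_iv_i^\top\preceq(1-\eps/10)^{-2}\sum_{i\in S}g_ig_i^\top .
\]
The theorem follows from Theorem~\ref{t:gaussian}, applied with $\eps/10$.
\end{proof}

\subsection{Analysis for Polynomial Algorithms}

\begin{lemma}\label{l:rate-poly}
Run a $(D,B)$-polynomial algorithm on a Gaussian matrix $A$, and list the selected columns in a uniformly random order. This sequence has information rate $DB/2$.
\end{lemma}

\begin{proof}
By convexity, conditioning on more variables cannot decrease the expected relative entropy with respect to $\gamma$. The sequence is exchangeable, so $h_1\le\cdots\le h_k$. It suffices to bound $h_k$.

Let $F=f(A)+Z$, and let $A_{-i}$ be $A$ without its $i$-th column. Given $F$, the ordered list of selected indices is independent of $A$, and each index is last with probability at most $1/k$. When $i$ is last, the first $k-1$ vectors are determined by the list and by $A_{-i}$. Therefore
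\[
h_k\le\frac1k\sum_{i=1}^m\E\,\KL\big(\Law(v_i\mid F,A_{-i})\,\big\|\,\gamma\big)=\frac1k\sum_{i=1}^m\mathcal I(v_i;F\mid A_{-i}),
\]
where $\mathcal I$ is the conditional mutual information.

Put $\bar f_i=\E[f(A)\mid A_{-i}]$. The mutual information is at most the expected relative entropy of $\Law(F\mid A)=N(f(A),I)$ with respect to any law determined by $A_{-i}$. Choosing $N(\bar f_i,I)$ gives
\[
\mathcal I(v_i;F\mid A_{-i})\le\tfrac12\,\E\|f-\bar f_i\|^2 .
\]
In the Hermite expansion of $f$, the difference $f-\bar f_i$ consists of the terms that involve column $i$. Each term involves at most $D$ columns. By orthogonality, $\sum_i\E\|f-\bar f_i\|^2\le D\,\E\|f\|^2\le DBk$.
\end{proof}

Together with Theorem~\ref{t:main}, this completes the proof of Theorem~\ref{t:gaussian}. The next lemma gives a good design that low-degree polynomials cannot distinguish from a Gaussian matrix.

\begin{lemma}\label{l:plant}
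There is an absolute constant $c>0$ with the following property. For every integer $1\le D\le d^{1/40}$ there is a random $d\times d$ matrix $V$ such that
\begin{enumerate}
\item every polynomial of degree at most $2D$ has the same expectation at $V$ as at a $d\times d$ Gaussian matrix;
\item $\smin(V)^2\ge cd/D^6$ with probability tending to $1$ as $d\to\infty$, uniformly in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Gaussian matrix $G$ can be written as $O_1\diag(\sqrt{d\lambda_i})\,O_2$. Here $\lambda\in\R^d$ lists the eigenvalues of $GG^\top/d$, and $O_1,O_2$ are uniformly random orthogonal matrices, independent of each other and of $\lambda$.

Averaging a polynomial of degree at most $2D$ over $O_1$ and $O_2$ gives a polynomial in the singular values that is invariant under permutations and sign changes. It is thus a symmetric polynomial of degree at most $D$ in $\lambda$, and so a function of the power sums $\sum_i\lambda_i^j$ with $j\le D$. Consequently, the first property holds if $V$ is obtained by replacing $\lambda$ with any nonnegative vector that depends only on $\lambda$ and has the same first $D$ power sums.

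Call $\lambda$ typical if $\max_i\lambda_i\le4+d^{-1/10}$ and its empirical distribution function is uniformly within $d^{-1/10}$ of that of the Marchenko--Pastur law, whose density is $\frac1{2\pi}\sqrt{(4-x)/x}$ on $[0,4]$. The first condition holds with probability $1-o(1)$ by Gaussian concentration. So does the second, because this uniform distance is $O(d^{-1/8})$ in probability~\cite{BMY03}. We leave an atypical $\lambda$ unchanged. From now on, assume that $\lambda$ is typical and $d$ is large.

Put $h=1/(10D^2)$, and consider any $x\in\R^d$ with $\|x-\lambda\|_\infty\le h/2$. Its entries lie in $K=[-h,4+h]$. Let $\Pi(x)$ be the orthogonal projection of $\R^d$ onto the space of vectors $(p(x_1),\ldots,p(x_d))$ with $\deg p<D$. We claim that, for an absolute constant $C_1$,
\begin{equation}\label{eq:Pi}
|\Pi(x)_{ij}|\le C_1D^3/d\qquad\text{for all }i,j .
\end{equation}

To see this, let $\deg p<D$ and $\max_K|p|=|p(x^*)|=1$. Markov's inequality for polynomials gives $|p'|\le D^2/2$ on $K$, so $|p|\ge1/2$ at all points of $K$ within $10h$ of $x^*$. Some subinterval of $[0,4]$ of length $h$ lies within $2h$ of $x^*$. Its Marchenko--Pastur measure is $\Omega(h^{3/2})=\Omega(D^{-3})$, which is much larger than $d^{-1/10}$. Hence it contains $\Omega(d/D^3)$ of the $\lambda_i$, and the corresponding $x_i$ are within $3h$ of $x^*$. This shows that $\sum_ip(x_i)^2\ge d/(C_1D^3)$. Therefore
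\[
\Pi(x)_{ii}=\max_{p\ne0,\ \deg p<D}\ \frac{p(x_i)^2}{\sum_jp(x_j)^2}\le\frac{C_1D^3}d ,
\]
and \eqref{eq:Pi} follows because $\Pi(x)$ is positive semidefinite. The same estimate shows that $\Pi(x)$ always has rank $D$, so it depends smoothly on $x$.

Let $\theta=c_1D^{-6}$ for a small absolute constant $c_1$, and let $L=\{i:\lambda_i\le\theta\}$. Then
\[
|L|\le(\sqrt\theta+d^{-1/10})\,d\le d/(4C_1D^3).
\]
Starting from $x(0)=\lambda$, follow the differential equation
\[
\dot x=\mathbf 1_L-\Pi(x)\mathbf 1_L .
\]
By \eqref{eq:Pi}, $\|\Pi(x)\mathbf 1_L\|_\infty\le1/4$. No coordinate moves faster than $5/4$, so the solution exists and stays in the region $\|x-\lambda\|_\infty<h/2$ up to time $\theta$. The velocity is orthogonal to the range of $\Pi(x)$, which gives
\[
\frac{\mathrm d}{\mathrm d\tau}\sum_ix_i(\tau)^j=j\sum_ix_i^{j-1}\dot x_i=0\qquad\text{for }1\le j\le D .
\]
The coordinates in $L$ increase at speed at least $3/4$. The others start above $\theta$ and move at speed at most $1/4$. So every entry of $x(\theta)$ is at least $3\theta/4$, and we replace $\lambda$ with $x(\theta)$.
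\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
We may assume that $D$ is an integer. Let $m=d^3$. Independently, take a $d\times m$ Gaussian matrix $A$, a uniformly random $d$-subset $J\subseteq[m]$, and the matrix $V$ of Lemma~\ref{l:plant}. The instance $A^*$ is $A$ with the columns in $J$ replaced by $V$. Its best design has value at least $cd/D^6$ with probability $1-o(1)$.

Let $f$ be the polynomial of a $(D,B)$-polynomial algorithm for $A^*$. Let $A^J$ be $A$ with the columns in $J$ replaced by fresh Gaussian vectors. Given $A$ and $J$, both $\|f(A^*)\|^2$ and $\|f(A)-f(A^*)\|^2$ are polynomials of degree at most $2D$ in $V$. Their expectations are therefore unchanged when $A^*$ is replaced with $A^J$.

In particular, $\E\|f(A)\|^2=\E\|f(A^*)\|^2\le Bd$, so the same procedure is a $(D,B)$-polynomial algorithm for $A$. Moreover, each Hermite term of $f$ involves a column of $J$ with probability at most $Dd/m$. Hence
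\[
\E\|f(A)-f(A^*)\|^2=\E\|f(A)-f(A^J)\|^2\le\frac{2Dd}m\,\E\|f(A)\|^2\le\frac{2DB}d=o(1).
\]

The total variation distance between $N(a,I)$ and $N(b,I)$ is at most $\|a-b\|/2$. Given $(A,J,V)$, we can thus couple the noise in the two runs so that, with overall probability $1-o(1)$, they return the same set $S$. The output on $A$ is independent of $J$, so it meets $J$ with probability at most $d^2/m=1/d$. With probability $1-o(1)$, the design returned on $A^*$ therefore consists of exactly the vectors returned on $A$. Lemma~\ref{l:rate-poly} and Theorem~\ref{t:main}, with $\kappa=DB$ and $s=0$, now give the stated bound.
\end{proof}

\section*{Concluding Remarks and Open Questions}

Our results separate two parts of the $d$ versus $d^2$ question of~\cite{LWZ25}. For the two classes of algorithms studied here, the exponent cannot be lowered below $2$. Whether a design within a factor $O(d)$ of the relaxation always exists remains open.

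Theorem~\ref{t:main} constrains any constructive answer to the existence question. On a Gaussian input with $k=d$, a procedure that gains a factor $d^{2\delta}$ over the interlacing bound must produce an output of information rate $\Omega(d^{\delta})$ in every ordering. This is so even though the average relative entropy per vector is at most $\log m$.

Several natural algorithms are outside our two classes. They include local search that reuses discarded vectors, backward elimination from the whole input, and rounding that uses the individual weights $x_i$ of \eqref{eq:CP} in an arbitrary way. It would be interesting to bound their information rates. A stronger goal is to derive $d^{2-o(1)}$ hardness for all polynomial time algorithms from a standard cryptographic assumption.

\appendix

\section{Tightness of the Logarithmic Term}\label{a:tight}

For $k=d$, Theorem~\ref{t:gaussian} is sharp up to a constant factor for exchange algorithms.

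\begin{proposition}
Let $k=d$ be large, and let $2d\le m\le e^d$. There is an exchange algorithm that, on a $d\times m$ Gaussian matrix $A$, returns a set $S$ with $\smin(A_S)=\Omega(\log m/\sqrt d)$ with probability at least $1/2$.
\end{proposition}

\begin{proof}
Retrieve the vectors in the order of their tags, and let $t=\lfloor(\log m)/100\rfloor$. Keep the first $d-t$ vectors, and call their matrix $V$. Let $P$ have orthonormal rows $p_1,\ldots,p_t$ that span $\ker V^\top$.

For $i=1,\ldots,t$, keep the next vector $v$ with $\langle v,p_i\rangle\ge8\sqrt t$, and discard those that fail the test. A test succeeds with probability at least $e^{-40t}\ge m^{-0.4}$, so all $t$ vectors are found with probability $1-o(1)$. Call their matrix $W$.

The component of the $i$-th column of $W$ orthogonal to $p_i$ is still a standard Gaussian. Hence $PW$ is a diagonal matrix with entries at least $8\sqrt t$, plus an off-diagonal Gaussian matrix. The latter has norm at most $4\sqrt t$ with probability $1-o(1)$, and then $\smin(PW)\ge4\sqrt t$. Block inversion gives
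\[
\big\|[V\ \ W]^{-1}\big\|\le\|V^+\|+\frac{1+\|V^+W\|}{\smin(PW)} .
\]
Given $V$, the matrix $V^+W$ is distributed as $V^+$ times a $d\times t$ Gaussian matrix. By~\cite[Propositions 10.1 and 10.2]{HMT11},
\[
\E\|V^+\|\le\frac{e\sqrt d}t,\qquad\E\|V^+\|_F^2=\frac{d-t}{t-1},\qquad\E\|V^+W\|\le\E\|V^+\|_F+\sqrt t\,\E\|V^+\| .
\]
The last quantity is $O(\sqrt{d/t})$. By Markov's inequality, the inverse has norm $O(\sqrt d/t)$ with probability at least $1/2$.
\end{proof}

\end{document}
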